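\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\La}{\Lambda}
\newcommand{\Remark}{\medskip\noindent\textbf{Remark.} }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\LARGE Polynomial integrability of the\\[.2cm] Temperley--Lieb loop model}

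\vspace{1cm}
{\large\textbf{Abstract}}
\end{center}
The Temperley--Lieb loop model on a strip of width $n$ has two principal hamiltonians, $h_0$ and $h_{-2/\beta}$. Poncini and Rasmussen conjectured that each has non-degenerate spectrum for generic loop fugacity $\beta$, and checked this for small $n$. We prove the conjecture for $h_{-2/\beta}$ and all sufficiently large $n$. For such $n$ and all but finitely many $\beta$, this one hamiltonian therefore generates its own centraliser, and the transfer operator and all integrals of motion are polynomials in it. For every $n$, we prove the same for the transfer operator at any fixed integer spectral parameter $u_0\geq3$. The proof expands two eigenvalues at all points above $\beta=\infty$ simultaneously. This turns a degeneracy into an identity among roots of unity, which we exclude by positivity and by $\ell$-adic estimates. The conjecture for $h_0$ is not settled here.

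\tableofcontents

\section{Introduction}

The hamiltonian of a Yang--Baxter integrable model is one member of a large commuting family. It is commonly expected to have no degeneracies beyond those forced by symmetry. When this is so, the energy identifies the state, and every other member of the family is a function of the hamiltonian. The expectation is easy to test for short chains but hard to prove for long ones. The Bethe ansatz expresses the energy as a sum over roots, and nothing visibly prevents two such sums from being equal.

Poncini and Rasmussen \cite{PR} call a model \emph{polynomially integrable} if its transfer operator is a polynomial in one element that does not depend on the spectral parameter. Some such element exists whenever the family is diagonalisable \cite{PR,PR2}, so the substantial question is whether a hamiltonian will do. For the Temperley--Lieb loop model on a strip of width $n$, they found two principal hamiltonians: the usual $h_0=-\sum_ie_i$, and a second one, $h_{-2/\beta}$. They conjectured that, for generic loop fugacity $\beta$, each has non-degenerate spectrum on the direct sum of the standard modules \cite[Conjecture 4.15]{PR}. They verified this for $n\leq17$ and $n\leq6$, respectively.

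Known results on simple spectra, such as that of Mukhin, Tarasov and Varchenko for the periodic Heisenberg chain \cite{MTV}, concern the joint spectrum of the whole commuting family. The spectrum of $h_0$ is known to be real for real $\beta$ \cite{MRRS}, and Galois groups of individual energy levels have been studied computationally \cite{BM}. To our knowledge, the conjecture has not been established for infinitely many $n$ for either hamiltonian.

We prove it for $h_{-2/\beta}$ and all sufficiently large $n$ (Theorem \ref{thm:main}). The model is thus polynomially integrable in a principal hamiltonian (Corollary \ref{cor:pol}). It is also asked in \cite{PR} whether the transfer operator at a fixed spectral parameter can serve as the generator, and we show that it can, for every $n$ (Theorem \ref{thm:fixed}). Our results fall short of the full conjecture in two respects. The threshold on $n$ in Theorem \ref{thm:main} is effective, but we have not computed it, and it would lie far beyond the range of direct computation. Moreover, we do not prove the conjecture for $h_0$.

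The idea of the proof is as follows. The eigenvalues of the transfer operator are algebraic functions of $\beta$, and as $\beta\to\infty$, some of their zeros tend to roots of unity. Comparing two eigenvalues order by order at one point at infinity is inconclusive, because each order brings in more unknowns than equations. We instead consider all Galois conjugates of the pair, and select a pair whose members agree to the lowest order. Liouville's theorem then forces their difference to have a zero of high multiplicity in the spectral parameter. This determines the leading term of the difference, and equality of the two energies becomes the vanishing of one explicit algebraic number. We show that this number is nonzero.

Several ingredients are standard. The functional relations and the labelling of eigenvalues by zeros go back to \cite{KP,BPO,MDPR}, and the Wronskian relation to \cite{PS,BGJN}. That the Bethe equations become linear in the Ising limit is also well known, see e.g.~\cite{LMK}. We derive these facts in the form needed, without assuming the string hypothesis or the completeness of the Bethe ansatz. The new ingredients are in Sections \ref{Sec:Diff}--\ref{Sec:Res}.

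The paper is organised as follows. In Section \ref{Sec:TL}, we recall the model, state the results and set up the functional relations. In Section \ref{Sec:Ising}, we analyse the limit $\beta\to\infty$ and compute the leading difference of two eigenvalues (Proposition \ref{prop:local}). In Section \ref{Sec:Pairs}, we apply Liouville's theorem (Proposition \ref{prop:global}). Section \ref{Sec:Res} contains the arithmetic (Proposition \ref{prop:res}), and the theorems are deduced in Section \ref{Sec:Pol}. Section \ref{Sec:Disc} discusses what remains. Two auxiliary results that use inhomogeneities are deferred to Appendix \ref{Sec:App}.

Throughout, $\mu_k$ is the group of $k$-th roots of unity, $\zeta_k$ is a generator of it, $\varphi$ is Euler's function, $\tau(k)$ is the number of divisors of $k$, and $[y^k]f$ is the coefficient of $y^k$ in $f$.

\section{Temperley--Lieb loop model}
\label{Sec:TL}

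Here, we collect what is needed from \cite{PR} and state the main results. Unless otherwise stated, $n\geq2$ and $\beta$ is an indeterminate.

\subsection{Transfer operator and hamiltonians}

Let $\TL_n(\beta)$ be the Temperley--Lieb algebra with generators $e_1,\ldots,e_{n-1}$, and let $\rho_n$ be its representation on the direct sum of the standard modules $V_{n,d}$. This has dimension $c_n=\binom{n}{\lfloor n/2\rfloor}$. With $R_i(u)=1+ue_i$, the transfer operator is
\be
 T_n(u)=\tr_{n+1}\big(R_n(u)\cdots R_1(u)R_1(u)\cdots R_n(u)\big),
\ee
where $\tr_{n+1}$ closes the last strand. These operators commute \cite[Proposition 4.9]{PR}. With $x=u+u^{-1}$, \cite[Proposition 4.4 and Corollary 4.5]{PR} give
\be
 u^{-n}T_n(u)=\beta U_n(\tfrac x2)+2U_{n-1}(\tfrac x2)+(\beta^2+2\beta x+4)\,\mathbf S(x).
\label{TS}
\ee
Here, $U_k$ is a Chebyshev polynomial, and $\mathbf S(x)$ is a polynomial of degree $n-2$ whose coefficients are $\Z[\beta]$-linear combinations of non-identity diagrams. The two principal hamiltonians are
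\be
 h_0=-[x^{n-2}]\,\mathbf S(x),\qquad h_{-2/\beta}=\mathbf S(x_*),\qquad x_*=-\tfrac\beta2-\tfrac2\beta.
\ee
Triangularising the matrices $\rho_n(\mathbf S(x))$ over $\overline{\Q(\beta)}$ gives $c_n$ \emph{eigenvalues} $S(x)$. They are polynomials with coefficients integral over $\Z[\beta]$, and they are permuted by the Galois group of $\overline{\Q(\beta)}$ over $\Q(\beta)$.

\subsection{Main results}

\begin{thm}\label{thm:main}
There is an effectively computable $n_0$ such that, for every $n\geq n_0$, the matrix $\rho_n(h_{-2/\beta})$ has $c_n$ distinct eigenvalues.
\end{thm}

\begin{thm}\label{thm:fixed}
For every $n\geq2$ and every integer $u_0\geq3$, the matrix $\rho_n(T_n(u_0))$ has $c_n$ distinct eigenvalues.
\end{thm}

\begin{cor}\label{cor:pol}
Let $b=h_{-2/\beta}$ with $n\geq n_0$, or $b=T_n(u_0)$ with $n\geq2$ and $u_0\in\Z_{\geq3}$. For all but finitely many $\beta\in\C$, the minimal polynomial of $b$ has degree $c_n$, and the centraliser of $b$ in $\TL_n(\beta)$ is $\C[b]$. In particular, $T_n(u)\in\C[b]$ for every $u\in\C$.
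\end{cor}

\subsection{Functional relations}

Let $\K$ be the completion of the field of Puiseux series in $t$ over $\overline\Q$, with valuation $\nu$ normalised by $\nu(t)=1$. Setting $\beta=t+t^{-1}$, we fix an embedding $\overline{\Q(\beta)}\subset\K$. We change the spectral parameter to $w$, where
\be
 u=u(w)=\frac{1-tw}{w-t},\qquad \omega=w+w^{-1},\qquad x+\beta=\frac{\beta^2-4}{\beta-\omega}.
\label{uw}
\ee
The \emph{degree} of a Laurent polynomial $f(w)$ is the largest $|k|$ with $[w^k]f\neq0$. We call $f$ \emph{symmetric} or \emph{antisymmetric} according to its behaviour under $w\mapsto w^{-1}$, and we write $f^{[k]}(w)=f(t^kw)$.

To each eigenvalue $S$, we attach the corresponding eigenvalue $\La(w)$ of
\be
 (w-w^{-1})(\beta-\omega)^n\,u^{-n}T_n(u).
\label{La}
\ee
It is an antisymmetric Laurent polynomial of degree at most $n+1$, and it determines $S$. With $\Phi(w)=(w-w^{-1})(\omega-2)^n$, it satisfies
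\be
 \La(\pm t^{-1})=\Phi(\pm t^{-2}),\qquad \La^{[1]}\La^{[-1]}\equiv\Phi^{[2]}\Phi^{[-2]}\pmod\Phi.
\label{inv}
\ee
The congruence is the first relation of the fusion hierarchy \cite{BPO,MDPR}. A short derivation of \eqref{inv} is included in Appendix \ref{Sec:Inv}.

\begin{lem}\label{lem:PQ}
There are symmetric Laurent polynomials $P,Q$ with $2\deg Q<n+1$ such that
\be
 \La_s:=P^{[s+1]}Q^{[-s-1]}-P^{[-s-1]}Q^{[s+1]}\qquad(s\geq0)
\ee
satisfy $\La_0=\Phi$ and $\La_1=\La$. Each $\La_s$ is antisymmetric of degree $n+1$, and for $s\geq1$,
\be
 \La_s^{[1]}\La_s^{[-1]}=\Phi^{[s+1]}\Phi^{[-s-1]}(1+Y_s),\qquad
 Y_s:=\frac{\La_{s-1}\La_{s+1}}{\Phi^{[s+1]}\Phi^{[-s-1]}}.
\label{Tsys}
\ee
\end{lem}
\begin{proof}
For $Q$ symmetric of degree at most $n+1$, put
\[
 G=\Phi^{[-1]}Q^{[2]}+\Phi^{[1]}Q^{[-2]}-\La Q .
\]
This is antisymmetric of degree at most $2n+2$. By \eqref{inv}, we have $\La^{[-1]}G^{[1]}+\Phi^{[2]}G^{[-1]}\equiv0$ modulo $\Phi$. The class $X$ of $G^{[1]}$ modulo $\Phi$ therefore satisfies $X(w^{-1})=\lambda(w)X(w)$, where $\lambda=\La^{[-1]}/\Phi^{[2]}$ has $\lambda(\pm1)=-1$. Such an $X$ vanishes at $-1$, and if it is nonzero, its order at $1$ is odd and less than $2n+1$. These classes form a space of dimension at most $n$.

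As $Q$ ranges over a space of dimension $n+2$, we have $X=0$ on a subspace of dimension at least two. There, $G$ is divisible by $\Phi^{[-1]}$, and by antisymmetry also by $\Phi^{[1]}$ and $w-w^{-1}$. This gives $4n+6$ zeros, so $G=0$.

Choose two solutions $P,Q$ of $G=0$ with $\deg Q<\deg P$. Then $\La_0$ has degree $\deg P+\deg Q$, and the two equations show that $\La_0/\Phi$ is invariant under $w\mapsto t^2w$. It is thus constant, and we rescale $P$ to make it $1$. Hence $\deg P+\deg Q=n+1$. The Pl\"ucker relation gives $\La_1Q=\La_0^{[-1]}Q^{[2]}+\La_0^{[1]}Q^{[-2]}$, so $\La_1=\La$, and it also gives \eqref{Tsys}.
\end{proof}

\section{Ising limit}
\label{Sec:Ising}

We now study the eigenvalues as series in $t$. In Section \ref{Sec:Zeros}, we show that the zeros of $\La_s$ with valuation zero tend to distinct roots of unity. In Section \ref{Sec:Diff}, we compute the upper half of the leading term of the difference of two eigenvalues.

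\subsection{Zeros}
\label{Sec:Zeros}

For a Laurent polynomial $f=\sum_kf_kw^k$ and $r\in\mathbb R$, put $\hgt_r(f)=\max_k(kr-\nu(f_k))$. This is additive on products, so it extends to rational functions, and $\hgt_r(f^{[k]})=\hgt_{r-k}(f)$. For a Laurent polynomial, it is convex and piecewise linear in $r$, and its slope jumps at $r$ by the number of zeros of valuation $-r$.

For a Laurent series $f$, we write $\nu(f)=\min_k\nu(f_k)$. If $\nu(f)\geq0$, its \emph{reduction} $\bar f$ is obtained by setting $t=0$. Let $\Gc$ be the set of Laurent series with $\nu(f_k)\geq\max(|k|,1)$ for all $k$. It is closed under sums and products, and $\exp\Gc=1+\Gc$.

\begin{prop}\label{prop:zeros}
For $s\geq0$, there is a factorisation
\be
 \La_s(w)=\mathrm{const}\cdot w^{p_s}\prod_\eta\Big(1-\frac\eta w\Big)\prod_\theta\Big(1-\frac w\theta\Big)\Big(1-\frac1{\theta w}\Big),
\label{fac}
\ee
with $2p_s$ \emph{inner zeros} $\eta$ of valuation $0$, and with $\nu(\theta)\leq-2$ for every $\theta$. Moreover,
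\be
 t^{(n+1)(s+1)}\La_s(w/t)\in w^{p_s}\exp\Gc.
\label{norm}
\ee
For $s\geq1$, put $K_s=p_{s-1}+p_{s+1}$. Then $\hgt_0(Y_s)=-K_s$, and there is $g_s\in\Gc$ such that
\be
 -Y_s(w/t)=w^{K_s}e^{K_sg_s(w)}.
\label{g}
\ee
The inner zeros of $\La_s$ have distinct reductions, which form a set $A_s\subseteq\mu_{K_s}$, and they satisfy
\be
 \eta\,e^{g_s(\eta)}=\bar\eta.
\label{quant}
\ee
\end{prop}
\begin{proof}
Telescoping $P/Q$ gives
\[
 \La_s=Q^{[s+1]}Q^{[-s-1]}\sum_{k=-s,-s+2,\ldots,s}\frac{\Phi^{[k]}}{Q^{[k+1]}Q^{[k-1]}}.
\]
Put $q(r)=\hgt_r(Q)$. The term labelled $k$ has height $\chi(r-k)$, where
\[
 \chi(r)=(n+1)|r|-q(r+1)-q(r-1).
\]
The function $\chi$ is even, and it is strictly increasing for $r>0$ because $2\deg Q<n+1$. For $r>0$, the term $k=-s$ thus strictly dominates, and
\[
 \hgt_r(\La_s)=(n+1)(r+s)+q(r-s-1)-q(r+s-1).
\]
Since $q$ is even, $\hgt_r(\La_s)+\hgt_{2-r}(\La_s)=2(n+1)(s+1)$ for $0<r<2$. Both summands are convex in $r$, so both are affine on this interval. This proves \eqref{fac}, the value of $\hgt_0(Y_s)$, and \eqref{norm} up to a constant factor $\kappa_s$ of valuation zero.

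We have $\Phi(t^sw)\Phi(t^{-s-2}w)\in-t^{-(n+1)(2s+2)}\exp\Gc$, so \eqref{g} holds up to the factor $\kappa_{s-1}\kappa_{s+1}$. By \eqref{Tsys}, $Y_s(\eta/t)=-1$ at every inner zero $\eta$, and in particular at $\eta=1$. Hence $\kappa_{s-1}\kappa_{s+1}=1+O(t)$. By \eqref{inv}, $\kappa_0$ and $\kappa_1$ are $1+O(t)$, so the same holds for every $\kappa_s$. This proves \eqref{norm} and \eqref{g}.

Finally, $1+Y_s(w/t)$ reduces to $1-w^{K_s}$, which has simple zeros. The inner zeros therefore have distinct reductions. The left side of \eqref{quant} is a $K_s$-th root of unity that reduces to $\bar\eta$, so it equals $\bar\eta$.
\end{proof}

By antisymmetry, $A_s$ contains $\pm1$ and is closed under inversion. We abbreviate $p=p_1$, $K=K_1$ and $J=K_2$. Since $p_0=n+1$ and $1\leq p_s\leq n+1$,
\be
 n+2\leq K\leq2n+2,\qquad 2p\leq K,\qquad J\leq2n+2.
\label{sizes}
\ee
To leading order, only the inner zeros of $\La_0$ and $\La_2$ contribute to the negative powers of $w$ in $g_1$. That is, for $k\geq1$, the reduction of $t^{-k}[w^{-k}]g_1$ is $K^{-1}[y^k]\log\Pi(y)$, where
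\be
 \Pi(y)=(1-y)^{2n+1}(1+y)\prod_{\zeta\in A_2}(1-\zeta y).
\label{Pi}
\ee

\Remark The polynomial $\Pi$ has a double zero at $-1$, while all its zeros other than $\pm1$ are simple. This boundary effect is decisive in Section \ref{Sec:Small}.

\subsection{Difference of two eigenvalues}
\label{Sec:Diff}

Let $\La\neq\La'$ be two eigenvalues. We use primes for the data of $\La'$. Their \emph{order of contact} is
\be
 M(\La,\La')=2n+2-\hgt_1(\La-\La')\geq0.
\ee
By \eqref{norm}, it is positive if and only if $p=p'$.

If $p_s=p_s'$, put $\Lc_s(w)=\log(\La_s/\La_s')(w/t)\in\Gc$. With $\delta_k=\sum\eta^k-\sum\eta'^k=\delta_{-k}$ and $o_k=\sum\theta^{-k}-\sum\theta'^{-k}$, equations \eqref{fac} and \eqref{Tsys} give
\begin{gather}
 \Lc_s(w)=\mathrm{const}-\sum_{k\geq1}\frac1k\Big(t^{-k}o_kw^k+t^k(\delta_k+o_k)w^{-k}\Big),
\label{L1}\\
 \Lc_s(w)+\Lc_s(w^{-1})=\log\frac{1+Y_s(w)}{1+Y_s'(w)}.
\label{L2}
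\end{gather}

\begin{prop}\label{prop:local}
Suppose that $M=M(\La,\La')$ satisfies $0<M\leq n+1$. Then the reduction of $t^{2n+2-M}(\La-\La')(w/t)$ is $w^p\Rc(w)$, where $\Rc$ is nonzero and antisymmetric of degree at most $M$. The numbers
\[
 \delta^0_k=\sum_{\zeta\in A_1}\zeta^k-\sum_{\zeta\in A_1'}\zeta^k
\]
vanish for $|k|<M$. Put $\alpha=\delta_M^0/M$ if $M\in\Z$, and $\alpha=0$ otherwise. Then
\be
 [w^{-k}]\Rc=-\alpha\,[y^{M-k}]\,\Pi(y)^{M/K}\qquad(k>M/2).
\label{Faber}
\ee
The same formula holds with $\Pi',K'$ in place of $\Pi,K$.
\end{prop}
\begin{proof}
We have $\nu(\Lc_1)=M$, and $\Rc$ is the reduction of $t^{-M}\Lc_1$. Its degree is at most $M$ because $\Lc_1\in\Gc$. The right side of \eqref{L2} has valuation at least $n+2>M$, so $\Rc$ is antisymmetric. The positive powers in \eqref{L1} give $\nu(o_k)\geq M+k$. The negative powers then give
\be
 \nu(\delta_k)\geq M-|k|,\qquad [w^{-k}]\Rc=-\frac{x_k}k\quad(k\geq1),
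\ee
where $x_k$ is the reduction of $t^{k-M}\delta_k$. In particular, $\delta_k^0=\bar\delta_k=0$ for $|k|<M$.

Put $g=g_1$, $f=g_1-g_1'$ and $Z(w)=we^{g(w)}$. By \eqref{quant},
\be
 \xi_j:=\sum_\eta Z(\eta)^{-j}-\sum_{\eta'}Z(\eta')^{-j}
 =\delta^0_j-\sum_{\eta'}\bar\eta'^{\,-j}\big(e^{-jf(\eta')}-1\big).
\label{xi1}
\ee
On the other hand, expanding $Z^{-j}$ in powers of $w$ gives
\be
 \xi_j=\sum_{k\in\Z}B_{jk}\,\delta_k,\qquad B_{jk}=[w^{j-k}]e^{-jg},\qquad\nu(B_{jk})\geq|j-k|.
\label{xi2}
\ee
Hence $\nu(\xi_j)\geq M-|j|$. The inner zeros and their reductions both have product $-1$, so \eqref{quant} also gives $\sum_\eta g(\eta)=\sum_{\eta'}g_1'(\eta')=0$. It follows that $\sum_{\eta'}f(\eta')=-\sum_k([w^k]g)\,\delta_k$ has valuation at least $M$.

We claim that $m:=\min_{\eta'}\nu(f(\eta'))$ is at least $M/2$. Suppose that $m<M/2$, and let $\psi(\bar\eta')$ be the reduction of $t^{-m}f(\eta')$. This is a nonzero function on $A_1'$. The bounds just obtained, together with \eqref{xi1}, give
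\be
 \sum_{\zeta\in A_1'}\psi(\zeta)\zeta^{-j}=0\qquad(|j|\leq m).
\label{orth}
\ee
We show that $\psi$ is the restriction of a Laurent polynomial of degree at most $m$. If $m\geq p$, this follows by interpolation. If $m<p$, the leading term of $f\in\Gc$ has degree at most $\nu(f)\leq m<p$. It cannot vanish at all $2p$ points of $A_1'$, so $\nu(f)=m$ and the leading term restricts to $\psi$. In both cases, \eqref{orth} gives $\sum|\psi(\zeta)|^2=0$. This contradiction proves the claim.

Now define a linear functional on $y\,\overline\Q[[y]]$ by $X(y^k)=x_k$, noting that $x_k=0$ for $k>M$. Put $z=y\,\Pi(y)^{-1/K}$. For $k\geq j\geq1$, the reduction of $t^{j-k}B_{jk}$ is $[y^k]z^j$. The terms with $k<j$ in \eqref{xi2} have valuation greater than $M-j$. Hence $X(z^j)$ is the reduction of $t^{j-M}\xi_j$. For $j>M/2$, the claim and \eqref{xi1} show that this is $\delta_M^0$ if $j=M$, and zero otherwise. For $k>M/2$, Lagrange inversion then gives
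\[
 x_k=X(y^k)=M\alpha\,[z^M]y^k=k\alpha\,[y^{M-k}]\Pi^{M/K}.
\]
This is \eqref{Faber}. The last statement follows by interchanging $\La$ and $\La'$.
\end{proof}

\section{Conjugate pairs}
\label{Sec:Pairs}

So far, we have worked at a single point above $\beta=\infty$. We now use all of them. Let $\Xc$ be a nonempty set of pairs of distinct eigenvalues that is stable under the Galois group of $\overline{\Q(\beta)}$ over $\Q(\beta)$. A pair in $\Xc$ is \emph{minimal} if its order of contact is the least in $\Xc$.

For a minimal pair with order of contact $M>0$, we put
\be
 D=\frac KM,\qquad L=\Big\lceil\frac M2\Big\rceil,\qquad F(y)=\sum_{k\geq0}F_ky^k=(1-y)^{-M}\,\Pi(y)^{1/D}.
\label{F}
\ee

\begin{prop}\label{prop:global}
Let $(\La,\La')$ be a minimal pair, with order of contact $M$.
\begin{enumerate}
\item[(i)] If $M>0$, then $M$ is an integer less than $p$, and $\alpha\neq0$. In particular, $A_1\neq A_1'$ and $D>2$.
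\item[(ii)] If $M>0$, then $\alpha F_k$ is an algebraic integer for $0\leq k<L$.
\item[(iii)] If $S(x_*)=S'(x_*)$, then $M>0$ and
\be
 \sum_{0\leq k<M/2}(-1)^k\big(\tfrac M2-k\big)F_k=0.
\label{res}
\ee
\end{enumerate}
\end{prop}
\begin{proof}
For any pair in $\Xc$, write $S-S'=\sum_{i=0}^{n-2}s_i(x+\beta)^i$. By \eqref{TS}, \eqref{uw} and \eqref{La},
\be
 \La-\La'=(w-w^{-1})(\beta+\omega)\sum_{i=0}^{n-2}s_i\,(\beta^2-4)^{i+1}(\beta-\omega)^{n-1-i}.
\label{diff}
\ee
After the substitution $w\mapsto w/t$, the factors $t(\beta\pm\omega)$ reduce to $1\pm w$. The powers of $1-w$ are linearly independent, so $\hgt_1(\La-\La')=\max_i\big(n+3+i-\nu(s_i)\big)$. By minimality, every conjugate of $s_i$ thus has valuation at least $M+i+1-n$.

The $s_i$ are integral over $\Q[\beta]$. If all conjugates of such an element have positive valuation, then the lower coefficients of its minimal polynomial are polynomials in $\beta$ that vanish at infinity, and the element is zero. Hence
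\be
 s_i=0\qquad(i>n-1-M).
\label{Liouville}
\ee
It follows that $M\leq n-1$ and that $(\beta-\omega)^{\lceil M\rceil}$ divides $\La-\La'$.

(i) Proposition \ref{prop:local} applies, and $\Rc$ has a zero of order at least $M$ at $w=1$. This order is odd, by antisymmetry. If $\alpha=0$, then $\deg\Rc\leq\lfloor M/2\rfloor$ by \eqref{Faber}. The order of the zero then exceeds $2\deg\Rc$, which is impossible. So $M\in\Z$ and $\alpha\neq0$. The polynomial $\prod_{\zeta\in A_1}(1-\zeta y)$ is antipalindromic of degree $2p$, so it is determined by the first $p-1$ power sums of $A_1$. Hence $M<p\leq K/2$.

(ii) The coefficients of $t^{2n+2-M}(\La-\La')(w/t)$ are integral over $\Z[t,t^{-1}]$. By minimality, all their conjugates over $\Q(t)$ have nonnegative valuation. They are therefore integral over $\Z[t]$, and the coefficients of $\Rc$ are algebraic integers. We can write
\be
 w^M\Rc(w)=-(1-w)^M\,\tilde F(w),
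\ee
where $\tilde F$ is a polynomial of degree at most $M$ whose coefficients are algebraic integers. By \eqref{Faber}, $\tilde F\equiv\alpha F$ modulo $w^L$.

(iii) The point $x=x_*$ corresponds to $\omega=-\beta$. So $(\beta+\omega)^2$ divides \eqref{diff}, and the reduction of $t^{2n+2-M}(\La-\La')(w/t)$ has a multiple zero at $w=-1$. If $M=0$, this reduction is $w^p-w^{p'}$, which has no multiple zero there. So $M>0$, and $G(w)=\tilde F(-w)=\sum_kG_kw^k$ has a multiple zero at $1$. The antisymmetry of $\Rc$ means that $G_{M-k}=-G_k$. Therefore
\[
 0=G'(1)=\sum_{k<M/2}(2k-M)G_k=\alpha\sum_{k<M/2}(2k-M)(-1)^kF_k.\qedhere
\]
\end{proof}

\section{Absence of resonances}
\label{Sec:Res}

This section is devoted to the following result.

\begin{prop}\label{prop:res}
There is an effectively computable $n_0$ such that, for $n\geq n_0$, no minimal pair with $M>0$ satisfies \eqref{res}.
\end{prop}

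There are three cases. If $M$ is small, the sum in \eqref{res} is positive in some complex embedding (Section \ref{Sec:Pos}). If $M$ and $D$ are both large, Proposition \ref{prop:global}(ii) forces many power sums of $A_2$ to be equal, and positivity applies again (Section \ref{Sec:Large}). If $D$ is small, Proposition \ref{prop:global}(ii) is itself contradictory (Section \ref{Sec:Small}).

We assume that $n$ is large. We write $n^{o(1)}$ for quantities bounded by a fixed product of powers of $\log n$ and of $\max_{k\leq(2n+2)^2}\tau(k)$, up to a constant. This includes $k/\varphi(k)$ for $k\leq2n+2$. All bounds are uniform in the pair and effective.

Let $\sigma:\mu_J\to\Z$ be the indicator function of $A_2$, modified so that $\sigma(1)=0$ and $\sigma(-1)=2$. By \eqref{Pi}, \eqref{F} and \eqref{sizes},
\be
 F=(1-y)^\gamma\prod_{\zeta\in\mu_J}(1-\zeta y)^{\sigma(\zeta)/D},\qquad\gamma=\frac{2n+2-K}D\geq0.
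\label{Fsigma}
\ee
Put $\pi_k=\sum_\zeta\sigma(\zeta)\zeta^k$. It is a Galois conjugate of $\pi_{\gcd(k,J)}$. Below, a \emph{mean} is taken over complex embeddings. The mean of a primitive $j$-th root of unity has modulus at most $1/\varphi(j)$, so
\be
 |\operatorname{mean}\pi_1|\leq2\tau(J).
\label{trace}
\ee

\subsection{Positivity}
\label{Sec:Pos}

\begin{lem}\label{lem:pos}
Let $c\in\Z$ and $d_0\geq1$ be such that $\gamma+c/D\geq0$ and $\pi_k=c$ for $1\leq k<d_0$. Then
\be
 \operatorname{mean}\sum_{1\leq k<L}\frac{|\pi_k-c|}{Dk}\leq\frac{n^{o(1)}}D\Big(\sqrt{\frac n{d_0}}+|c|\Big).
\label{mean}
\ee
If the left side is less than $\log2$, then \eqref{res} fails.
\end{lem}
\begin{proof}
Let $d=\gcd(k,J)$. If $d<d_0$, then $\pi_k=c$. In general, Parseval's identity gives
\[
 \operatorname{mean}|\pi_k|^2\leq\frac{4J^2}{\varphi(J/d)}\leq n^{1+o(1)}d.
\]
The sum of $\sqrt d/k$ over $k<L$ with $d\geq d_0$ is at most $\tau(J)(1+\log L)/\sqrt{d_0}$. This proves \eqref{mean}.

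Put $\gamma_c=\gamma+c/D$, and write $F=(1-y)^{\gamma_c}C(y)$, where
\be
 C(y)=\sum_kC_ky^k=\exp\Big(-\sum_{k\geq1}\frac{\pi_k-c}{Dk}\,y^k\Big).
\label{C}
\ee
If the left side of \eqref{mean} is less than $\log2$, there is an embedding in which $\sum_{1\leq k<L}|C_k|<1$. The left side of \eqref{res} equals
\[
 \sum_{k<L}(-1)^kC_k\,W\big(\tfrac M2-k\big),\qquad W(z)=\sum_{0\leq i<z}(z-i)\binom{\gamma_c}i.
\]
The terms $\binom{\gamma_c}i$ are positive up to $i=\lceil\gamma_c\rceil$. From there on, they vanish or alternate with decreasing modulus. Their partial sums are thus positive, and $W$ is positive and increasing for $z>0$. The term $k=0$ therefore outweighs all the others together.
\end{proof}

If $M\leq n^{1/3}$, then $D\geq n^{2/3}$, and Lemma \ref{lem:pos} with $c=0$ and $d_0=1$ shows that \eqref{res} fails. From now on, we assume that $M>n^{1/3}$.

\subsection{Denominators}

By the last statement of Proposition \ref{prop:local}, interchanging $\La$ and $\La'$ leaves $F$ unchanged modulo $y^L$.

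\begin{lem}\label{lem:field}
After possibly interchanging $\La$ and $\La'$, the number $D$ is an integer, $D\geq3$, and $\alpha\in\Z[\zeta_D]$. All conjugates of $\alpha$ have modulus at most $2D$.
\end{lem}
\begin{proof}
The bound follows from $|M\alpha|\leq4p\leq2K$, and $\alpha=\alpha F_0$ is an algebraic integer. The equality $F_1=F_1'$ reads $(2n+2+\pi_1)/K=(2n+2+\pi_1')/K'$. Taking means and using \eqref{trace}, we get $|K-K'|\leq n^{o(1)}<M$.

Let $a(k)$ and $a'(k)$ be the $k$-th power sums of $A_1$ and $A_1'$. They have periods $K$ and $K'$. Put $N=\operatorname{lcm}(K,K')$. By Galois conjugation, $a(k)=a'(k)$ whenever $\gcd(k,N)<M$. Since $a(M)\neq a'(M)$, we have $M\mid N$. If $M$ divides both $K$ and $K'$, then $K=K'$, and the lemma follows.

Otherwise, after interchanging, there is a prime $\ell$ with $v_\ell(M)>v_\ell(K')$. Given $k$ with $\gcd(k,N)\mid M$ and $v_\ell(k)\geq v_\ell(K')$, let $k_\ell$ be congruent to $\ell^{v_\ell(K')}$ modulo the $\ell$-part of $N$, and to $k$ modulo the remaining part. Then $k_\ell\equiv k$ modulo $K'$ and $\gcd(k_\ell,N)<M$, so
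\be
 a'(k)=a'(k_\ell)=a(k_\ell).
\label{swap}
\ee
Suppose that $M\nmid K$. Then there is a prime $\ell'\neq\ell$ with $v_{\ell'}(M)>v_{\ell'}(K)$, and we define $k_{\ell'}$ in the same way, using $K$. This gives
\[
 a(M)=a'(M_{\ell'})=a\big((M_{\ell'})_\ell\big)=a\big((M_\ell)_{\ell'}\big)=a(M_\ell)=a'(M),
\]
a contradiction. So $M\mid K$. If $j$ is prime to $N$ and $j\equiv1$ modulo $D$, then $jM\equiv M$ and $(jM)_\ell\equiv M_\ell$ modulo $K$. By \eqref{swap}, both $a(M)$ and $a'(M)$ are fixed by $\zeta_N\mapsto\zeta_N^j$. Hence $\alpha\in\Q(\zeta_D)$.
\end{proof}

Let $v$ denote a valuation of $\overline\Q$ above a prime $\ell$, normalised by $v(\ell)=1$. The series $F^D$ has integral coefficients and constant term $1$. Hence $v(F_k)\geq0$ for all $k$ if $\ell\nmid D$. For $\ell\mid D$, the next lemma shows that the early coefficients of $F$ are much closer to being integral than Proposition \ref{prop:global}(ii) states directly.

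\begin{lem}\label{lem:den}
For $0\leq k<L$, we have $v(F_k)\geq-\dfrac kL\big(v(D\alpha)+\log_\ell L\big)$.
\end{lem}
\begin{proof}
Let $f=\sum_{k<L}F_ky^k$, and put $\kappa=(v(D\alpha)+\log_\ell L)/L$. Since $f(0)=1$, it suffices to show that $f$ has no zero of valuation greater than $\kappa$.

Put $G=y\partial_yF/F$ and $E=y\partial_yf-Gf$. The series $DG$ and $\alpha f$ are integral, so $D\alpha E$ is integral. Moreover, $E$ is divisible by $y^L$.

Suppose that $f$ has a zero of valuation greater than $\kappa$. Choose a rational $\kappa'>\kappa$ that is below this valuation and is not the valuation of a zero. Let $m$ be the number of zeros of valuation greater than $\kappa'$, so that $1\leq m<L$. Expand in Laurent series on the circle $v(y)=\kappa'$. The constant term of $y\partial_yf/f$ is $m$, and that of $G$ is zero. So $m$ is the constant term of $E/f$. On this circle, the Gauss valuation of $E$ is at least $L\kappa'-v(D\alpha)>\log_\ell L$, and that of $f$ is at most $0$. Hence $v(m)>\log_\ell L$, which is impossible.
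\end{proof}

\subsection{Large denominators}
\label{Sec:Large}

Here, we assume that $D\geq n^{1/20}$, and we put $\varepsilon=(\log n)^{-3}$. Let $b$ denote a nonzero element of $\Z[\zeta_D]$ whose conjugates have modulus $\exp O(\log^2n)$. We call $\xi\in\overline\Q$ \emph{$b$-integral} if $v(\xi)\geq-\varepsilon v(b)$ for all $v$ dividing $D$, and $v(\xi)\geq0$ for all other $v$. By Lemma \ref{lem:den}, $F_k$ is $B\alpha$-integral for $k\leq\varepsilon L$, where
\[
 B=D\prod_{\ell\mid D}\ell^{\lceil\log_\ell L\rceil}=\exp O(\log^2n).
\]

\begin{lem}\label{lem:vanish}
Let $\xi=\sum_{\zeta\in\mu_J}a(\zeta)\zeta$, with rational coefficients $|a(\zeta)|\leq n^{o(1)}$. If $\xi/D$ is $b$-integral, then $\xi=0$.
\end{lem}
\begin{proof}
Let $N=\operatorname{lcm}(J,D)$. We choose a basis of $\Z[\zeta_N]$ over $\Z[\zeta_D]$ as a tensor product over the prime powers $\ell^r$ exactly dividing $N$. If $\ell\mid D$, we use coset representatives of $\mu_{\ell^r}$ modulo $\mu_{\ell^r}\cap\mu_D$. If $\ell\nmid D$, we use $\zeta_{\ell^r}^i$ with $0\leq i<\varphi(\ell^r)$, and each coordinate is then a difference of two coefficients. The coordinates of $\xi$ thus have the form
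\[
 \xi_i=\sum_{\zeta\in\mu_D}a_i(\zeta)\zeta,\qquad|a_i(\zeta)|\leq\tau(N)\max|a|\leq n^{o(1)}.
\]
By Parseval's identity, $\operatorname{mean}|\xi_i|^2\leq n^{o(1)}D^2/\varphi(D)\leq n^{o(1)}D$.

At a prime of $\Q(\zeta_D)$ above $\ell\mid D$, round the bound $v(\xi)\geq v(D)-\varepsilon v(b)$ down to the value group of $\Q(\zeta_D)$. This costs at most $1/(\ell-1)$. The rounded bounds define a fractional ideal of $\Z[\zeta_D]$ whose extension contains $\xi$, so the ideal contains each $\xi_i$. If $\xi_i\neq0$, the geometric mean of the moduli of its conjugates is therefore at least
\[
 D\,e^{-\varepsilon\,O(\log^2n)}\prod_{\ell\mid D}\ell^{-1/(\ell-1)}\geq D/n^{o(1)}.
\]
As $D\geq n^{1/20}$, this contradicts the upper bound.
\end{proof}

We have $F_1=-\gamma-\pi_1/D$. For any automorphism $\iota$ of $\overline\Q$, the number $(\pi_1-\iota\pi_1)/D=\iota F_1-F_1$ is $B\alpha\,\iota(\alpha)$-integral. By Lemma \ref{lem:vanish}, it vanishes. So $\pi_1$ is a rational integer $c$, and $|c|\leq2\tau(J)$ by \eqref{trace}.

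The rational number $\gamma+c/D=-F_1$ is $B\alpha$-integral. Its denominator is thus at most $e^{\varepsilon\,O(\log^2n)}<2$, and it is an integer. It is nonnegative, since $\gamma\geq0$ and $|c|<D$. The coefficients $C_k$ in \eqref{C} are integer combinations of $F_0,\ldots,F_k$, so they too are $B\alpha$-integral for $k\leq\varepsilon L$.

Suppose that $\pi_k\neq c$ for some $1\leq k\leq\varepsilon L$, and take the least such $k$. Then $k\mid J$ and $C_k=-(\pi_k-c)/(Dk)$. The map $\zeta\mapsto\zeta^k$ is $k$-to-one on $\mu_J$. So $(\pi_k-c)/k$ has the form in Lemma \ref{lem:vanish}, with $|a|\leq2+|c|$, and it vanishes. This is a contradiction.

We can therefore apply Lemma \ref{lem:pos} with $d_0=\varepsilon L$. Since $L\geq n/(2D)$, the right side of \eqref{mean} is at most $n^{o(1)}/\sqrt D$, and \eqref{res} fails.

\subsection{Small denominators}
\label{Sec:Small}

It remains to treat $3\leq D<n^{1/20}$, where $L\geq\frac12n^{19/20}$.

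We first show that $F_k$ is an algebraic integer for $k\leq n^{2/3}$. Let $\ell^r$ exactly divide $D$, with $r\geq1$, and let $v$ lie above $\ell$. Taking the norm of $\alpha$ gives $v(\alpha)\leq\varphi(D)\log_2(2D)\leq D^2$. By Lemma \ref{lem:den}, $v(F_i)\geq-1/D$ for all $i\leq Dn^{2/3}$. The series $F^{\ell^r}$ is $v$-integral, because its power $F^D$ is and $D/\ell^r$ is prime to $\ell$. The coefficient of $y^{\ell^rk}$ in $F^{\ell^r}$ is $F_k^{\ell^r}$ plus $\ell$ times an integer form of degree $\ell^r$ in $F_0,\ldots,F_{\ell^rk}$. The latter term has valuation at least $1-\ell^r/D\geq0$. Hence $v(F_k)\geq0$.

For $a:\mu_J\to\Z$, put $F[a]=\prod_\zeta(1-\zeta y)^{a(\zeta)/D}$. Let $I_d$ be the $\Z$-span of the indicator functions of cosets of those subgroups of $\mu_J$ that have order at least $d$. If $a\in I_d$, then $F[a]=1+O(y^d)$. If $a\equiv0$ modulo $D$, then $F[a]$ and its inverse are integral. By \eqref{Fsigma}, $F=F[\tilde\sigma]$, where $\tilde\sigma$ differs from $\sigma$ only at $\zeta=1$.

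\begin{lem}
The function $\tilde\sigma$ is congruent modulo $D$ to an element of $I_d$ with $d>n^{2/3}$.
\end{lem}
\begin{proof}
The congruence is trivial for $d=1$. Suppose that $\tilde\sigma\equiv a\in I_d$ with $d\leq n^{2/3}$. If $d\nmid J$, then $I_d=I_{d+1}$. Otherwise, $a(\zeta)=a_0(\zeta^d)$ modulo $I_{d+1}$, for some $a_0:\mu_{J/d}\to\Z$, and
\[
 F[a]=1-\frac{y^d}D\sum_{\xi\in\mu_{J/d}}a_0(\xi)\xi+O(y^{d+1}).
\]
The coefficient of $y^d$ is integral, so the sum lies in $D\,\Z[\zeta_{J/d}]$. After changing $a_0$ by multiples of $D$, we may assume that the sum is zero. By the theorem of R\'edei and de Bruijn \cite{dB}, every integer relation among the elements of $\mu_{J/d}$ is an integer combination of sums over cosets of subgroups of prime order. Hence $a_0(\zeta^d)\in I_{d+1}$, which completes the induction step.
\end{proof}

Two subgroups of $\mu_J$ of order greater than $n^{2/3}$ meet in a subgroup of order at least $n^{4/3}/J\geq3$. Hence $\tilde\sigma^2-\tilde\sigma$ is congruent modulo $D$ to an element of $I_3$, and $F[\tilde\sigma^2-\tilde\sigma]$ is integral modulo $y^3$. But $\tilde\sigma$ takes the values $0$ and $1$ away from $\pm1$, and $\tilde\sigma(-1)=2$. So, for some integer $m$,
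\[
 F[\tilde\sigma^2-\tilde\sigma]=(1+y)^{2/D}(1-y)^{m/D}=(1-y^2)^{2/D}(1-y)^{(m-2)/D}.
\]
The coefficient of $y$ shows that $(m-2)/D\in\Z$. The coefficient of $y^2$ then shows that $2/D\in\Z$, contrary to $D\geq3$. This case does not occur, and the proof of Proposition \ref{prop:res} is complete.\hfill$\square$

\section{Polynomial integrability}
\label{Sec:Pol}

We now deduce the results stated in Section \ref{Sec:TL}. By Proposition \ref{prop:simple} in the appendix, the $c_n$ polynomials $S(x)$ are distinct. It is therefore enough to show that distinct polynomials take distinct values at the point in question.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Xc$ be the set of pairs of distinct eigenvalues with $S(x_*)=S'(x_*)$. It is Galois stable, because $x_*\in\Q(\beta)$. If it is nonempty, then a minimal pair has $M>0$ and satisfies \eqref{res}, by Proposition \ref{prop:global}(iii). For $n\geq n_0$, this contradicts Proposition \ref{prop:res}.
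\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Suppose that the Galois stable set of pairs of distinct eigenvalues that agree at $u=u_0$ is nonempty, and take a minimal pair. Then $\La(w_0)=\La'(w_0)$, where $w_0=(1+tu_0)/(t+u_0)$. By \eqref{fac} and \eqref{norm}, $t^{2n+2-p}\La(w_0)$ reduces to the nonzero number $u_0^{-p}\prod_{\zeta\in A_1}(1-u_0\zeta)$. Hence $p=p'$, so $M>0$, and
\be
 \prod_{\zeta\in A_1\setminus A_1'}(1-u_0\zeta)=\prod_{\zeta\in A_1'\setminus A_1}(1-u_0\zeta).
\label{Zs}
\ee
By Proposition \ref{prop:global}(i), $A_1\neq A_1'$. Among the roots of unity in \eqref{Zs}, choose one, $\zeta$, of greatest order $j$. Since $\pm1$ lie in both sets, $j\geq3$.

By Zsigmondy's theorem \cite{Zs}, for $u_0\geq3$ and $j\geq3$ there is a prime $\ell$ modulo which $u_0$ has order exactly $j$. Some prime ideal above $\ell$ divides $1-u_0\zeta$. Any other root of unity congruent to $\zeta$ modulo this ideal has order at least $j\ell$. The ideal thus divides exactly one side of \eqref{Zs}, a contradiction.
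\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pol}]
The discriminant of the characteristic polynomial of $\rho_n(b)$ is a nonzero Laurent polynomial in $\beta$. For all but finitely many $\beta\in\C$, it is nonzero and $\rho_n$ is faithful. A matrix that commutes with $\rho_n(b)$ is then a polynomial in $\rho_n(b)$, and the claims follow.
\end{proof}

\Remark The same argument over $\Q(\beta)$ writes $\mathbf S(x)$ as a polynomial in $h_{-2/\beta}$ of degree less than $c_n$. It has no constant term, since both operators vanish on $V_{n,n}$. Clearing denominators gives the decomposition of $T_n(u)$ in \cite[Conjecture 4.19]{PR}, for $u_*=-2/\beta$ and $n\geq n_0$.

\section{Discussion}
\label{Sec:Disc}

We have shown that, for large $n$ and generic $\beta$, one principal hamiltonian of the Temperley--Lieb loop model generates all its integrals of motion. The restriction on $n$ enters only through the divisor estimates and size conditions of Section \ref{Sec:Res}. Everything before that section holds for every $n$, so the remaining cases would follow from the non-vanishing of the explicit sum in \eqref{res}.

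The argument also shows why $h_0$ is harder. The difference of its eigenvalues is $-s_{n-2}$, which vanishes whenever $M>1$, by \eqref{Liouville}. Conversely, if $s_{n-2}=0$, then \eqref{diff} is divisible by $(\beta-\omega)^2$, which excludes $M=0$ and $M=1$. The conjecture for $h_0$ is thus equivalent to the statement that every Galois orbit of pairs has minimal order of contact at most $1$. Equality of the $h_0$-eigenvalues supplies no further condition such as \eqref{res}, and the case $M=2$ appears to need a new idea.

The proof uses the $T$-system, the degree of the transfer operator in $\beta$, and the zeros of $\Phi$. It would be interesting to know whether it extends to the fused and dilute loop models, for which polynomial integrability is also anticipated in \cite{PR}.

\appendix

\section{Inhomogeneous transfer operators}
\label{Sec:App}

\subsection{Inversion identity}
\label{Sec:Inv}

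For parameters $z_1,\ldots,z_n$, put
\begin{align*}
 X(w)&=R_{n-1}\big(u(w/z_{n-1})\big)\cdots R_1\big(u(w/z_1)\big)\,R_1\big(u(wz_1)\big)\cdots R_{n-1}\big(u(wz_{n-1})\big),\\
 T(w;z)&=\tr_{n+1}\Big(R_n\big(u(w/z_n)\big)\,X(w)\,R_n\big(u(wz_n)\big)\Big),\\
 \mathbf\La(w)&=(w-w^{-1})\prod_j\Big(\frac wt+\frac tw-z_j-z_j^{-1}\Big)\,T(w;z),
\end{align*}
and let $\Phi(w)=(w-w^{-1})\prod_j(\omega-z_j-z_j^{-1})$. At $z_j=1$, we recover \eqref{La}. We use three standard consequences of the Yang--Baxter and reflection equations \cite{Sk,BPO}. The operators $\mathbf\La(w)$ commute. They satisfy crossing symmetry, $\mathbf\La(w^{-1})=-\mathbf\La(w)$. For generic $z$, permuting the $z_j$ conjugates them by an element that does not depend on $w$.

We have $u(t^{-1})=0$ and $R_i(u(y/t))R_i(u(y^{-1}/t))=1$. It follows that $T(\pm t^{-1};z)=\beta$, which is the first relation in \eqref{inv}. It also follows that $X(y/t)X(y^{-1}/t)=1$. At $w=y/t$ with $y=z_n^{\pm1}$, one of the two factors $R_n$ is the identity. The partial trace of the other is $\beta+u(y^2/t)$, and this gives
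\[
 \mathbf\La(y/t)=\Phi(y/t^2)\,X(y/t).
\]
By crossing symmetry, $\mathbf\La(y/t)\mathbf\La(ty)=\Phi(y/t^2)\Phi(t^2y)$. By conjugation, the same holds for $y=z_j^{\pm1}$ and every $j$. It holds for $y=\pm1$ by the first relation. This proves the congruence in \eqref{inv} for generic $z$. The remainder modulo $\Phi$ is a Laurent polynomial in $z$, so the congruence holds for all $z$.

\subsection{Joint spectrum}

\begin{prop}\label{prop:simple}
For every $n$, the $c_n$ eigenvalues $\La(w)$ of the homogeneous transfer operator are distinct.
\end{prop}
\begin{proof}
We first show that the eigenvalues are distinct for generic $z$, by the usual degeneration to Jucys--Murphy elements, see \cite{IK}. As $z_n\to\infty$, the two factors $R_n$ tend to mutually inverse braid generators, and $T(w;z)$ tends to the transfer operator on $n-1$ strands. The module $V_{n,d}$ restricts to $V_{n-1,d-1}\oplus V_{n-1,d+1}$. By induction, the spectrum on each $V_{n,d}$ is generically simple. Different values of $d$ are separated by $[w^{n+1}]\mathbf\La$, the central braid element, which acts on $V_{n,d}$ as $t^{d+1}+t^{-d-1}$.

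Now take generic $z_j\in\K$ that are $t$-adically close to $1$. Lemma \ref{lem:PQ}, Proposition \ref{prop:zeros} and equations \eqref{L1}--\eqref{L2} remain valid. The only change is in the bound $n$ on the dimension in Lemma \ref{lem:PQ}: a class there now vanishes at $\pm1$ and is determined by its values at $z_1,\ldots,z_n$.

We claim that an eigenvalue is determined by the sets $A_1,\ldots,A_n$. Since $2p_s\leq K_s$, the bounded integer sequence $p_s$ is convex. It is therefore non-increasing, and constant for $s\geq n$. Hence $A_s=\mu_{2p_n}$ for $s>n$. Suppose that two distinct eigenvalues have the same sets $A_s$ for all $s$, and let $\kappa=\inf_{s\geq1}\nu(\Lc_s)$, so that $1\leq\kappa<\infty$.

By \eqref{g}, $K_s(g_s-g_s')=\Lc_{s-1}+\Lc_{s+1}$, where $\Lc_0=0$. By \eqref{quant}, corresponding inner zeros then differ by $O(t^\kappa)$. By \eqref{L1}, $\nu(o_k)\geq\kappa+k$, and the negative powers of $w$ in $\Lc_s$ have coefficients of valuation at least $\kappa+1$. The same bounds in \eqref{fac} give $\hgt_0(\La_s-\La_s')\leq\hgt_0(\La_s)-\kappa$ for all $s$. So the right side of \eqref{L2} has valuation at least $K_s+\kappa$. Thus $\nu(\Lc_s)\geq\kappa+1$ for all $s$, a contradiction. This proves the claim.

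As $z_j\to1$, the eigenvalues converge to the homogeneous ones, counted with multiplicity. By \eqref{Tsys}, so do $\La_2,\ldots,\La_n$, and the sets $A_1,\ldots,A_n$ are eventually constant. A repeated homogeneous eigenvalue would therefore give two distinct inhomogeneous eigenvalues with the same sets, contrary to the claim.
\end{proof}

\end{document}
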